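# Ergodicity breaking parameter and aging of the diffusivity on critical percolation clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-averaged mean squared displacement of a walker on a critical percolation cluster approaches its mean unusually slowly. Simulations and a qualitative argument by Pacheco-Pozo and Sokolov suggest that its relative variance decays as $(t/T)^{d_s/2}$, where $t$ is the lag time, $T$ the measurement time and $d_s$ the spectral dimension. We prove this law for the incipient infinite cluster of site percolation on the triangular lattice, up to subpolynomial factors and uniformly in $1\le t\le T$. We also show that aging restores self-averaging of the diffusivity at the same rate, whereas without aging the sample-to-sample fluctuations do not decay as any power of time. The upper bounds rest on a square-root law for sums of local observables over critical clusters. The lower bounds come from the response of the mean squared displacement to the mass of dead ends.

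## 1. Introduction

Diffusion on a critical percolation cluster, de Gennes' "ant in a labyrinth" [1], is a basic model of transport in strongly disordered media. Kesten constructed the planar incipient infinite cluster (IIC) [2] and showed that the walk on it is subdiffusive [3]. Recently Đanković, Markering, Miller and Yuan [4] obtained the scaling limit of the walk on critical clusters of the triangular lattice, and the existence of its exponents. Single-particle tracking raises a further question: how long must a trajectory be for its time averages to be reliable?

We consider site percolation on the triangular lattice with unit spacing at $p_c=1/2$. Let $\nu$ be the IIC measure, $\langle\cdot\rangle$ the average over $\nu$, and $\mathcal C$ the cluster of the origin. The walker $X_t$ jumps to each open neighbor at unit rate, and $E_x$ is the average over its histories from $x$. The mean squared displacement (MSD), its cluster average and the normalized diffusivity are

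$$m_t(x)=E_x|X_t-x|^2,\qquad M(t)=\langle m_t(0)\rangle,\qquad \zeta(t)=m_t(0)/M(t).$$

The cluster has fractal dimension $d_f=91/48$ and a resistance exponent $\beta\in[3/4,4/3]$. Its walk and spectral dimensions are $d_w=d_f+\beta$ and $d_s=2d_f/d_w$ [4].

The time-averaged MSD and the ergodicity breaking parameter are

$$\overline{\delta^2}=\frac1T\int_0^T|X_{s+t}-X_s|^2\,ds,\qquad EB(t,T)=\frac{\operatorname{Var}\overline{\delta^2}}{M(t)^2},$$

where the variance is over clusters and histories. Simulations indicate that $\overline{\delta^2}$ is ergodic [5]. Pacheco-Pozo and Sokolov [6] found numerically, for bond percolation on the square lattice, that this coexists with persistent fluctuations of $\zeta(t)$. They proposed the law $EB\sim(t/T)^{d_s/2}$, in contrast with $EB\sim t/T$ for subdiffusive fractional Brownian motion [7].

We prove their law, together with a counterpart for the aged diffusivity $\zeta(t;T)=E_0|X_{T+t}-X_T|^2/M(t)$.

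**Theorem.** *As $T\to\infty$, uniformly in $1\le t\le T$,*

$$EB(t,T)=\Big(\frac tT\Big)^{d_s/2}T^{o(1)},\qquad \operatorname{Var}\zeta(t;T)=\Big(\frac tT\Big)^{d_s/2}T^{o(1)}.\tag{1}$$

*Without aging, $\operatorname{Var}\zeta(t)=t^{o(1)}$ as $t\to\infty$.*

The argument in [6] treats the local MSDs in different parts of the cluster as independent, as for a walk in random scenery [8]. At criticality, however, belonging to the same cluster correlates them over all distances. To make these correlations summable over the cluster, we need the influence of distant connections on a local observable to decay with an exponent above $d_f/2=91/96$. Coupling arguments [2, 9] give only a small unspecified exponent. We obtain every exponent below $1$. For the lower bound one must also show that the fluctuations of the local MSD do not cancel when summed over neighboring sites.

We work with the environment seen from the particle [10], whose variance decay for random conductances on $\mathbb Z^d$ was studied by Mourrat [11]. Our upper bound uses a version of the multiscale Poincaré inequality of homogenization theory [12]. The percolation estimate builds on the one-arm eigenvalue problem of Lawler, Schramm and Werner [13] and on annulus SLE$_6$ [14, 15]. It concerns crossings between two boundary arcs of an annulus. For full boundary circles an exact formula is known [16, 17].

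Section 2 treats sums of local observables, Section 3 the local fluctuations of the MSD, and Section 4 proves the theorem. The appendices contain the supporting estimates.

## 2. Local observables on the cluster

Let $B_n$ be the lattice ball of radius $n$, and $\mathcal C_n$ the component of $0$ in $\mathcal C\cap B_n$. We write $\mathbb P,\mathbb E$ for unconditioned critical percolation. Let $\pi(n)$ and $\pi(r,n)$ be the probabilities of an open arm to $\partial B_n$ from $0$ and from $B_r$, and put $V(n)=n^2\pi(n)$.

We use the RSW, FKG and BK inequalities, quasi-multiplicativity $\pi(r)\pi(r,n)\asymp\pi(n)$, and the one-arm and four-arm exponents $5/48$ and $5/4$ [13, 18, 19]. Thus $V(n)=n^{d_f+o(1)}$.

A quantity is *negligible* if it decays faster than every power of the large parameter. A random bound with $o(1)$ in the exponent means that, with any fixed $\eta>0$ as the allowed error, the bound fails with negligible probability.

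The IIC has three elementary properties (Appendix A).

- **Re-rooting.** The measures $\nu_0,\nu_y$ rooted at $0$ and $y$ agree on $\{0\leftrightarrow y\}$. Hence $\langle\sum_{y\in\mathcal C}F(0,y)\rangle=\langle\sum_{y\in\mathcal C}F(y,0)\rangle$ for translation-covariant $F$.
- **Resampling.** Suppose the outermost open circuit of an annulus does not enclose the root. Given the circuit and its exterior, the interior is independent critical percolation.
- **Density.** For $A$ determined in $B_n$, $\nu(A)\le C\,\mathbb P(A,\,0\leftrightarrow\partial B_n)/\pi(n)$.

Throughout, $\ell=t^{1/d_w}$. The next lemma is also proved in Appendix A.

**Lemma 1.** *Outside a negligible event, the following hold around every site of $\mathcal C$ within any fixed polynomial distance of the root.*

*(a) Both $|\mathcal C_n|$ and $|\mathcal C\cap B_n|$ equal $n^{d_f+o(1)}$. The ball $B_n$ contains at most $n^{o(1)}$ disjoint open paths of diameter at least $cn$.*

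*(b) The resistance from the center to $\partial B_n$ is $n^{\beta+o(1)}$. Any two sites of $\mathcal C_n$ are within resistance $n^{\beta+o(1)}$ in the graph $\mathcal C_{2n}$.*

*(c) For fixed $\eta>0$, the walk leaves $B_n$ before time $n^{d_w-\eta}$ with negligible probability.*

*Moreover, $M$ is concave, and*

$$M(t)=\ell^{2+o(1)},\qquad tM'(t)\ge\ell^{2-o(1)},\qquad \langle E_0|X_t|^4\rangle\le\ell^{4+o(1)}.\tag{2}$$

Call $f$ an *$r$-observable* if it depends only on the sites of $B_r$, $|f|\le1$ and $\langle f\rangle=0$. Its translate to $x$ is written $f(x)$.

The *state* $\Sigma_n$ records which sites of $\partial B_n$ are open, how they are connected in $B_n$, and which of them are connected to $0$. It is *alive* if some are connected to $0$. Our main percolation estimate, proved in Appendix B, is the following.

**Lemma 2.** *For $1<\lambda<53/48$, every $r$-observable $f$ and all $n\ge r$,*

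$$N(n):=\sum_{s\ \mathrm{alive}}\big|\mathbb E[f;\Sigma_n=s]\big|\le C_\lambda\,\pi(r)\,(r/n)^\lambda.$$

Let $\Lambda$ be a lattice rhombus of side $n\ge r$, and $\Lambda^+$ the concentric rhombus of side $3n$. A *cell* is a nonempty intersection of $\Lambda$ with an open cluster of $\Lambda^+$ that reaches $\partial\Lambda^+$.

**Proposition 3.** *For every $r$-observable,*

$$\mathbb E\sum_{\text{cells }Z}\Big(\sum_{x\in Z}f(x)\Big)^2\le C\,V(r)V(n).$$

*Proof.* Expand the square and consider the term of two sites $x,y\in\Lambda$ at distance $d$.

If $d\le10r$, three independent arm events bound it by $C\pi(d)^2\pi(d,n)\le C\pi(d)\pi(n)$. These terms sum to at most $CV(r)V(n)$.

If $d>10r$, condition on the exterior of the balls of radius $d/10$ around $x$ and $y$. Whether $x,y$ lie in one cell is then a function of the two states. This function vanishes unless both states are alive and the exterior has an arm from distance $2d$ to distance $n$. Lemma 2 with $\lambda=52/48$ bounds the term by

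$$CN(d/10)^2\,\frac{\pi(n)}{\pi(d)}\le C_\eta\,\pi(n)\pi(r)\,(r/d)^{99/48-\eta}.$$

The exponent exceeds $2$, so summation over $x,y$ again gives $CV(r)V(n)$. ∎

## 3. Response of the MSD to dead ends

Let $\Gamma$ be the outermost open circuit around $0$ in $B_{r_1}\setminus B_{r_0}$. Fix $\Gamma$ and its exterior, fill the interior with independent critical percolation, and consider

$$Y=\sum_{x\leftrightarrow\Gamma}\big(m_t(x)-M(t)\big).$$

Only changes of this sum matter. They converge absolutely and are polynomially bounded, because the number of jumps has Poisson tails. Let $v$ be the conditional variance of $Y/M(t)$, with $v=0$ if $\Gamma$ does not exist.

**Proposition 4.** *For small $\varepsilon>0$ and every $t\ge1$, there are radii $\ell^{1-2\varepsilon}\le r_0<r_1\le C_\varepsilon\ell$ for which $\langle v\rangle\ge c_\varepsilon\,\ell^{2d_f-C\varepsilon}$.*

*Proof.* First let $t$ be large, and set

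$$r_2=\ell^{1-\varepsilon},\qquad r_1=r_2\ell^{-\varepsilon^2},\qquad r_0=r_2\ell^{-2\varepsilon^2}.$$

*A dead end.* By RSW and FKG, $\Gamma$ exists with probability $1-O(\ell^{-c\varepsilon^2})$. By BK and the density bound, two disjoint open crossings of $B_{r_2}\setminus B_{r_1}$ have $\nu$-probability at most $C\pi(r_1,r_2)$. So, by Menger's theorem, with probability $1-O(\ell^{-c\varepsilon^2})$ a single site $a$ of this annulus separates $\Gamma$ from $\partial B_{r_2}$.

Let $D\subset B_{r_2}$ be the component of $\Gamma$ after removal of $a$. The rest of the cluster does not depend on the interior of $\Gamma$. Re-rooting at a site of $\Gamma$ shows that the law of the refilled configuration is at most $\sum_{y\in B_{r_1}}\nu_y$. Thus Lemma 1 applies to both the original and the refilled cluster.

*The response to mass.* Give the sites of $D$ mass $\mu_x=\sigma\in(0,1]$ and the others mass $1$, so that jumps from $x$ occur at rate $1/\mu_x$ per edge. As $\sigma\to0$ we obtain the walk on the cluster with $D$ removed.

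Let $p_t(x,y)$ be the transition density with respect to $\mu$. The resolvent identity gives

$$\frac{\partial p_t(y,z)}{\partial\mu_x}=-\partial_t\int_0^tp_s(y,x)p_{t-s}(x,z)\,ds.$$

Write $b_s(x)=E_xX_s-x$, and let $X'$ be an independent copy of $X$. The derivative of $\sum_{y,z}\mu_y\mu_zp_t(y,z)|y-z|^2$ with respect to $\mu_x$ is then

$$\kappa(x)=2m_t(x)-\partial_t\int_0^tE_x|X_s-X'_{t-s}|^2ds=\partial_tJ_t(x),\qquad J_t=2\int_0^tb_s\cdot b_{t-s}\,ds.\tag{3}$$

Indicating the mass by a superscript, we obtain

$$Y=\text{const}+\int_0^1\sum_{x\in D}\big(\kappa^\sigma(x)-M(t)\big)\,d\sigma.\tag{4}$$

*The response is almost constant on $D$.* We claim that, uniformly in $x\in D$ and $\sigma$,

$$\kappa^\sigma(x)=\kappa^0(a)+O(\ell^{2-\varepsilon/9}).\tag{5}$$

The Green function killed outside a ball is bounded by the resistance to its boundary. So, from any start in $D$, the unit-mass walk spends a mean time at most $|D|\ell^{\beta+o(1)}\le t\ell^{-\varepsilon d_f+o(1)}$ in $D$ before time $3t$. By iterating Markov's inequality, this time exceeds $t\ell^{-\varepsilon}$ with negligible probability. By Lemma 1(c), outside a negligible event the walk moves at most $\ell^{1-\varepsilon/4}$ in every time window of that length.

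All the walks under consideration, including the one with $\sigma=0$ started at $a$, are obtained from this walk by shortening its stays in $D$. Hence, for $s\le2t$,

$$|b^\sigma_s(x)-b^0_s(a)|\le C\ell^{1-\varepsilon/4},\qquad |b_s^\sigma(x)|\le\ell^{1+o(1)}.$$

Therefore $|J^\sigma_u(x)-J^0_u(a)|\le t\ell^{2-\varepsilon/4+o(1)}$ for $u\in[t,2t]$.

To control time derivatives, let $F(y)=(y-x)\mathbf 1\{|y|\le\ell^{1+\eta}\}$. The omitted part of $y-x$, and its first two images under the generator, are supported far away. They contribute negligibly by Lemma 1(c). For $s\in[t/2,2t]$ and $j=1,2$, the spectral theorem gives

$$s^j|\partial_s^jE_xF(X_s)|\le C\,p_s(x,x)^{1/2}\|F\|_{L^2(\mu)}.$$

Inequality (A.2), applied to the part of the $\ell$-ball component of $a$ outside $D$, gives $p_s(x,x)\le\ell^{-d_f+o(1)}$ for every $\sigma$. Thus $s^j|\partial_s^jb_s|\le\ell^{1+o(1)}$.

Writing $J_u=4\int_0^{u/2}b_s\cdot b_{u-s}\,ds$, we get $|\partial_u^2J_u|\le\ell^{2+o(1)}/t$ for both functions $J$. A difference quotient with step $t\ell^{-\varepsilon/8}$ now proves (5).

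*The response differs from $M$.* By re-rooting, $\langle E_0|X_s-X'_{t-s}|^2\rangle=M(t)$. Equation (3) therefore yields the exact identity

$$\langle M(t)-\kappa^1(0)\rangle=tM'(t).$$

The right side is at least $\ell^{2-o(1)}$. Also $|\kappa^1(0)|\le\ell^{2+o(1)}$ outside a negligible event, and $|\kappa^1(0)|\le Ct^2$ always. Hence $M-\kappa^1(0)\ge\ell^{2-o(1)}$ with probability at least $\ell^{-o(1)}$. By (5), with probability at least $\ell^{-o(1)}$ the dead end exists and $M-\kappa^0(a)\ge\ell^{2-o(1)}$. This last event does not depend on the interior of $\Gamma$.

*The mass fluctuates.* In the refilled configuration, $|D\cap B_{r_0/2}|$ has mean at least $cr_0^2\pi(2r_1)$. By RSW it vanishes with probability at least $c$, and by FKG it is nonnegatively correlated with $|D\setminus B_{r_0/2}|$. The standard deviation of $|D|$ is thus at least $r_2^{d_f}\ell^{-4\varepsilon^2-o(1)}$.

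By (4) and (5), outside a negligible event,

$$Y=\text{const}-|D|\,\big(M-\kappa^0(a)\big)+O\big(r_2^{d_f}\ell^{2-\varepsilon/9+o(1)}\big).$$

For $\varepsilon<1/40$ the fluctuation of the middle term dominates the error. This proves the proposition for $t\ge t_0(\varepsilon)$.

*Bounded lags.* For $1\le t<t_0$, take $r_1=r_0+1$ to be a large constant and compare a fully open interior with a fully closed one. The MSD on the full lattice is $6t$, so the two values of $Y$ differ by $|B_{r_0}|(6t-M(t))+O_{t_0}(r_0)$. Concavity gives $M(t)\le t\langle\deg 0\rangle$, and $\langle\deg0\rangle<6$. Hence $\langle v\rangle\ge c_\varepsilon$. ∎

## 4. Convergence to ergodic behavior

The environment seen from the walker has generator $Lg(0)=\sum_{y\sim0,\,y\in\mathcal C}(g(y)-g(0))$. By re-rooting, $L$ is self-adjoint in $L^2(\nu)$. Its Dirichlet form is $\mathcal E(g)=\langle e(0)\rangle/2$, where $e(x)=\sum_{y\sim x,\,y\in\mathcal C}(g(y)-g(x))^2$. For $g=(1-TL)^{-1}f$, put

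$$W_T(f)=\langle fg\rangle=\langle g^2\rangle+T\mathcal E(g).$$

Let $R=T^{1/d_w}$. We first prove that, for fixed $\delta>0$ and $t\le T^{1-\delta}$,

$$W_T(\zeta(t)-1)=(\ell/R)^{d_f}\,T^{o(1)}=(t/T)^{d_s/2}\,T^{o(1)}.\tag{6}$$

Fix $\varepsilon\ll\delta$ and set $r=\ell T^\varepsilon$. Stop the walk on $\partial B_r$ in the definition of $m_t(0)$, subtract the cluster average and divide by $M(t)$. The resulting function $f$ differs negligibly from $\zeta(t)-1$ in $L^2(\nu)$, by Lemma 1(c). It is an $r$-observable multiplied by at most $T^{3\varepsilon}$. It therefore suffices to estimate $W_T(f)$ within factors $T^{C\varepsilon}$.

All quantities below are polynomially bounded. We omit the negligible terms caused by failures of Lemma 1.

### 4.1. Upper bound

Normalize $f$ to be an $r$-observable. Take nested dyadic tilings by rhombi of sides $n_0\asymp r,\ 2n_0,\dots,n_j\asymp R$, with an independent uniform shift.

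For $x\in\mathcal C$, let $\Lambda$ be its tile of side $n_k$. Let $U_k(x)$ be its cluster in $\Lambda^+$, and $Z_k(x)=U_k(x)\cap\Lambda$ its cell. Let $g_k(x)$ be the average of $g$ over $U_k(x)$, and $Q_k(x)$ the sum of $f$ over $Z_k(x)$. Then $U_k\subset U_{k+1}$, and both $g_k$ and $g_{k+1}$ are constant on $Z_k$. Re-rooting within cells gives

$$\langle fg\rangle=\langle f(g-g_0)\rangle+\sum_{k<j}\Big\langle\frac{Q_k(g_k-g_{k+1})}{|Z_k|}\Big\rangle+\Big\langle\frac{Q_jg_j}{|Z_j|}\Big\rangle.\tag{7}$$

The density bound, the average over shifts and Proposition 3 give

$$\big\langle Q_k^2/|Z_k|\big\rangle\le\frac{C}{n_k^2\pi(n_k)}V(r)V(n_k)=CV(r).\tag{8}$$

By Lemma 1(b), the squared oscillation of $g$ on $U_{k+1}(0)$ is at most $n_k^{\beta+o(1)}\sum_{y\in\mathcal C\cap B_{Cn_k}}e(y)$. Re-rooting yields

$$\Big\langle\frac1{|Z_k(0)|}\sum_{y\in\mathcal C\cap B_{Cn_k}}e(y)\Big\rangle=\Big\langle e(0)\sum_{x\in\mathcal C\cap B_{Cn_k}}\frac1{|Z_k(x)|}\Big\rangle\le T^{o(1)}\mathcal E(g).$$

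Indeed, the last sum is at most the number of cells meeting the ball, which is $T^{o(1)}$ by Lemma 1(a). Consequently

$$\Big\langle\frac{(g_k-g_{k+1})^2}{|Z_k|}\Big\rangle+\Big\langle\frac{(g-g_0)^2}{|Z_0|}\Big\rangle\le T^{o(1)}R^\beta\mathcal E(g).$$

Since $g_j^2\le R^{-d_f+o(1)}\sum_{U_j}g^2$, the same re-rooting gives $\langle g_j^2/|Z_j|\rangle\le T^{o(1)}R^{-d_f}\langle g^2\rangle$.

Apply Cauchy–Schwarz to each of the $O(\log T)$ terms of (7). For the first use $\langle|Z_0|\rangle\le r^{d_f+o(1)}$, and for the others use (8). As $R^\beta=TR^{-d_f}$, we find

$$W_T(f)^2\le T^{o(1)}(r/R)^{d_f}\big(\langle g^2\rangle+T\mathcal E(g)\big)=T^{o(1)}(r/R)^{d_f}\,W_T(f).$$

This is the upper bound in (6).

### 4.2. Lower bound

Return to the original normalization of $f$, and put $\rho=R^{1-\varepsilon}$. Let $\chi$ be the potential on $\mathcal C$ that equals $1$ on $\mathcal C_\rho$, vanishes outside $B_R$ and is harmonic elsewhere.

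By Lemma 1(b), the corresponding potential with source only at $0$ has energy $R^{-\beta+o(1)}$ and exceeds $1/2$ on $\mathcal C_\rho$. Doubling and truncating it shows that $\chi$ has energy at most $R^{-\beta+o(1)}$.

Since $f=g-TLg$, summation by parts gives

$$\Xi:=\sum_{x\in\mathcal C}\chi(x)f(x)=\sum_{x\in\mathcal C}\chi(x)g(x)+T\sum_{\text{edges}}\nabla\chi\,\nabla g.$$

Cauchy–Schwarz, re-rooting and the volume bound now give

$$\langle\Xi^2\rangle\le T^{o(1)}\big(R^{2d_f}\langle g^2\rangle+T^2R^{d_f-\beta}\mathcal E(g)\big)=T^{o(1)}R^{2d_f}\,W_T(f).\tag{9}$$

For a bound in the other direction, take a uniformly shifted sublattice of spacing about $10r$. Around each of its points $z$ with $10r\le|z|\le\rho/2$, consider the circuit $\Gamma_z$ of Proposition 4. Condition on everything except the interiors of those circuits that lie in $\mathcal C_\rho$.

These interiors are independent. Changing them does not affect $\chi$ outside them. Each $f(x)$ depends on at most one of them, and in that case $\chi(x)=1$. The conditional variance of $\Xi$ is therefore $\sum_zv_z\mathbf 1\{\Gamma_z\subset\mathcal C_\rho\}$. Here $v_z$ is the variance from Section 3, centered at $z$ and computed with $f$. The replacement of $\zeta-1$ by $f$ changes $\langle v_0\rangle$ negligibly.

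Given $\Gamma_z$ and its exterior, $z$ is connected to $\Gamma_z$ with probability at most $\pi(r_0)$. Averaging over the shift and then re-rooting at $z$, we get

$$\langle\Xi^2\rangle\ge\frac{c}{r^2\pi(r_0)}\Big\langle\sum_{\substack{z\in\mathcal C_\rho\\10r\le|z|\le\rho/2}}v_z\Big\rangle\ge\frac{c\,\big\langle v_0\,|\mathcal C_{\rho/2}\setminus B_{20r}|\big\rangle}{r^2\pi(r_0)}\ge T^{-C\varepsilon}(R\ell)^{d_f}.$$

The last step uses Lemma 1(a) and Proposition 4. Comparison with (9) completes the proof of (6).

### 4.3. Time averages and aging

Now let $f=\zeta(t)-1$ and $k(u)=\langle fe^{uL}f\rangle$. Consider two squared increments of duration $t$ whose starting times differ by $u$.

For $u\ge t$, reversibility shows that their covariance is $M(t)^2k(u-t)$. For $u<t$, its absolute value is at most $M(t)^2T^{o(1)}$, by (2). Therefore

$$EB(t,T)=\frac2{T^2}\int_0^{T-t}(T-t-u)\,k(u)\,du+O\big(T^{o(1)}t/T\big).$$

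For $t\le T/2$ and $z\ge0$, the same average of $e^{-zu}$ is comparable to $(1+Tz)^{-1}$. By the spectral theorem the first term is comparable to $W_T(f)$. Since $d_s<2$, it dominates the error when $t\le T^{1-\delta}$. This proves the first part of (1) in that range.

For the aged diffusivity, $\operatorname{Var}\zeta(t;T)=k(2T)\le W_T(f)$. Since $k$ is decreasing, for $T'=T^{1+\eta}$ we also have

$$W_{T'}(f)=\frac1{T'}\int_0^\infty e^{-u/T'}k(u)\,du\le k(2T)+C\,\frac T{T'}\,W_T(f).$$

By (6) and $d_s<2$, the last term is $o(W_{T'}(f))$. Letting $\eta\to0$ proves the second part of (1) in the same range.

If $T^{1-\delta}<t\le T$, both quantities are at most $T^{o(1)}$, by (2). Neither increases when $T$ is multiplied by an integer; for $EB$ this follows from stationarity and convexity. Multiplying $T$ by $\lceil T^{2\delta}\rceil$ brings us into the range already treated, so both are at least $T^{-3\delta-o(1)}$. As $\delta$ is arbitrary, (1) holds uniformly.

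Finally, $\operatorname{Var}\zeta(t)=k(0)\ge k(2t)=t^{o(1)}$, and (2) gives the matching upper bound. ∎

## 5. Summary

On the planar IIC, the ergodicity breaking parameter and the variance of the aged diffusivity both decay with exponent $d_s/2$, for microscopic as well as growing lag times. Since $\beta\ge3/4$, this exponent is at most $91/127$. It is thus separated from the value $1$ of subdiffusive fractional Brownian motion, as the test proposed in [6] requires. The upper bound in Section 4.1 applies to every local observable.

The results are exact at the level of exponents. We have not determined amplitudes, nor proved the convergence in distribution of $\zeta(t)$ observed in [6]. Our proof uses conformal invariance and the resistance estimate (A.1) on the triangular lattice, so it does not cover the square-lattice model simulated there.

## Appendix A. Basic estimates

### A.1. Clusters

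Kesten [2] showed that $\nu$ is the local limit both of $\mathbb P(\cdot\mid0\leftrightarrow\partial B_n)$ as $n\to\infty$ and of $\mathbb P_p(\cdot\mid0\leftrightarrow\infty)$ as $p\downarrow p_c$. The first description gives resampling and, with quasi-multiplicativity, the density bound. The second gives re-rooting, because the conditionings at $0$ and $y$ coincide on the local event $\{0\leftrightarrow y\text{ in }B_n\}$.

We use two further results. Every moment of $|\mathcal C\cap B_n|/V(n)$ is bounded [2]. Also, by [4, Corollary 1.3], the effective resistance satisfies, for all $\eta,k>0$,

$$\nu\big(\mathcal R(0,\partial B_n)\notin[n^{\beta-\eta},n^{\beta+\eta}]\big)\le C_{\eta,k}\,n^{-k}.\tag{A.1}$$

By re-rooting and a union bound, it suffices to prove Lemma 1 at the origin.

*Proof of (a).* The upper volume bound follows from the moments. The bound on disjoint paths follows from RSW, BK and the density bound.

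For the lower volume bound, note that $\mathcal C_n$ crosses one of finitely many rectangles in $B_{3n/4}$ with sides of order $n$, say horizontally. It then contains one of the successive lowest disjoint crossings of that rectangle.

Under $\mathbb P$, condition on such a crossing $\gamma$; the sites above it are unexplored. Choose $n^\eta$ disjoint vertical strips of width $w\asymp n^{1-\eta}$. In each, take the highest point of $\gamma$ in the middle tenth, and a box of side $w/10$ just above it.

In a fresh configuration, RSW, FKG and a second moment estimate show that, with probability at least $c$, an open circuit in the strip surrounds the box and that point, and is joined to $cV(w)$ sites of the box. These sites are joined to $\gamma$ using unexplored sites only. The strips are independent, so all fail with probability at most $e^{-cn^\eta}$. A union bound over the crossings and the density bound finish the proof.

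*Proof of (b).* By Menger's theorem and (a), a set $S$ of $n^{o(1)}$ sites meets all open crossings of $B_{2n}\setminus B_n$. By (A.1) at radius $4n$, each $x\in\mathcal C_n$ has resistance at most $n^{\beta+o(1)}$ to $S$ within $\mathcal C_{2n}$.

Conductance to a set is subadditive, so the same bound holds to some single site of $S$. The connected set $\mathcal C_n$ is thus covered by $n^{o(1)}$ resistance balls of radius $n^{\beta+o(1)}$. This bounds its resistance diameter.

### A.2. Walks

The following arguments are standard for strongly recurrent graphs [20].

*Proof of (c).* Let $\tau$ be the exit time from $B_n$ and $G$ the killed Green function. By (b), $G(0,x)\ge G(0,0)-\mathcal R(0,x)\ge G(0,0)/2$ on $\mathcal C_{n^{1-\eta}}$. Hence $E_0\tau\ge n^{d_w-2\eta-o(1)}$, while $\max_xE_x\tau\le n^{d_w+o(1)}$.

The Markov property gives $P_0(\tau>n^{d_w-3\eta})\ge n^{-3\eta}$, and the same holds around every nearby site. Traveling a distance $n^{1+4\eta}$ requires of order $n^{4\eta}$ successive exits. Doing so before time $n^{d_w-3\eta}$ has probability at most $e^{-cn^\eta}$. As $\eta$ is arbitrary, (c) follows.

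*Proof of (2).* The upper moment bounds follow from (c) and the Poisson bound on jumps.

For the lower bound, allow arbitrary site masses $\mu$, and let $A$ lie within resistance $\varrho$ of $x$. Some $y\in A$ has $p_s(x,y)\le1/\mu(A)$, and the energy of $p_s(x,\cdot)$ is at most $p_s(x,x)/s$. Thus $p_s(x,x)\le1/\mu(A)+(\varrho\,p_s(x,x)/s)^{1/2}$, which gives

$$p_s(x,x)\le2/\mu(A)+\varrho/s.\tag{A.2}$$

With $A=\mathcal C_\ell$ we get $p_{2t}(0,0)\le\ell^{-d_f+o(1)}$. Cauchy–Schwarz and (a) then give $P_0(|X_t|\le\ell^{1-\eta})\to0$. Hence $M(t)\ge\ell^{2-o(1)}$.

Reversibility gives $M''(t)=-2\langle\mathbf d\cdot e^{tL}\mathbf d\rangle\le0$, where $\mathbf d$ is the local drift [10]. Therefore $M'(t)\ge(M(t^{1+\eta})-M(t))/t^{1+\eta}$, which yields the remaining bound. ∎

## Appendix B. Crossings of a long annulus

A *marked annulus* is a doubly connected domain with an arc on each boundary component. An arc may be empty or the whole component. Map the domain conformally onto $\{e^{-m}<|z|<1\}$. Let $[a,b]$ and $[a',b']$ be the angular intervals of the outer and inner arcs, and $\theta,\theta'$ their lengths.

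We use conformal invariance of critical percolation in the following form [9, 21, 22, 23]. For analytic marked annuli, the probability of an open crossing between the arcs converges as the mesh tends to zero, locally uniformly in the data. The limit is a continuous function $H(m,a,b,a',b')$, invariant under rotation and under inversion.

(The doubly connected case follows from the simply connected one and inversion invariance [23]. By welding, a conformal map of an analytic annulus is a composition of two maps, each conformal on a simply connected domain of the sphere.)

### B.1. Rough boundaries

**Lemma 5.** *Fix $K$. Consider marked annuli made of lattice hexagons in $B_{Kn}\setminus B_n$ that contain a round annulus of ratio $2$ centered at $0$. Their crossing probabilities equal $H+o(1)$, uniformly as $n\to\infty$.*

*Proof.* We adapt Kesten's fence argument [18, 24]. Rescale by $1/n$ and pass to a subsequence along which the uniformizing maps converge locally uniformly and the marked points converge. We measure distances in the round annulus. Trimming a layer of width $\delta$ from both boundaries gives smoothly converging analytic annuli. It suffices to show that trimming changes the crossing event with probability $o_\delta(1)$.

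Extremal length gives two bounds, uniform in $n$. A curve of diameter at least $w$ has an image of diameter at least $c(w)>0$. Each boundary point is cut off by a circular crosscut, of radius between $2\delta$ and $\sqrt\delta$, whose image has length $O(|\log\delta|^{-1/2})$.

By RSW, a monochrome path from such a crosscut to a fixed distance $w$ has probability $o_\delta(1)$. The same reasoning settles the case of an arc shrinking to a point. It also lets us exclude, at cost $o_w(1)$, macroscopic monochrome paths within $10w$ of a marked point.

Cover the boundary by the middle thirds of the bases of boxes of size $w$. In a trimmed box, explore successively the leftmost disjoint open paths from the middle third of the base to the other three sides. Their number is tight by BK, and every such open path meets one of them.

Given one of them, $\gamma$, cut off its endpoint on the base by a crosscut as above. The part of the untrimmed box to the right of $\gamma$ and beyond the crosscut is unexplored. In that part, either an open path joins $\gamma$ to the true boundary, or a closed path joins the crosscut to the other sides of the box. The latter has probability $o_\delta(1)$. The same holds with the colors exchanged.

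Thus, with high probability, every macroscopic monochrome path ending on the trimmed boundary can be continued to the true boundary within a box. This extends any open crossing. If there is no open crossing, the arcs are separated by a closed circuit, or by one or two closed paths ending on the complementary arcs. Their extensions have the same homology class relative to those arcs, so they still separate. ∎

### B.2. Factorization

**Lemma 6.** *Let $\phi(\theta)=\sin^{1/3}(\theta/4)$ and $1<\lambda<53/48$. Uniformly in the arcs and in $m\ge1$,*

$$H=c\,e^{-5m/48}\phi(\theta)\phi(\theta')+O(e^{-\lambda m}).$$

*Proof.* Suppose that moving $a$ by $\delta\ll\theta$ changes the crossing event. Then there are two boundary arms of opposite colors from scale $\delta$ to scale $\theta$, one boundary arm from scale $\theta$ to scale $1$, and an arm across the rest of the annulus. The first two events have probabilities $O(\delta/\theta)$ and $O(\theta^{1/3})$ [13, 18, 21]. Hence

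$$|\partial_aH|+|\partial_bH|\le C\theta^{-2/3}e^{-(\lambda-1)m}.\tag{B.1}$$

By inversion, the same bound holds for the inner endpoints, with $\theta'$ in place of $\theta$.

Color the outer arc open and its complement closed, and explore the interface from $a$ for a short time. It converges, with its driving function, to SLE$_6$ [22, 25]. By locality this is annulus SLE$_6$ up to a time change [15, Theorem 1.1].

In the annulus parametrization, $m$ decreases at unit speed and $a$ is a Brownian motion of variance $6$ per unit time. An outer or inner boundary point at angle $a+x$ moves with velocity

$$u(x)=\cot\frac x2+4\sum_{k\ge1}\frac{\sin kx}{e^{2km}-1}\qquad\text{or}\qquad\tilde u(x)=2\sum_{k\ge1}\frac{\sin kx}{\sinh km},$$

respectively. The lattice Markov property and Lemma 5 make $H$ a local martingale of this diffusion. So, in the sense of distributions,

$$\partial_mH=3\partial_a^2H+u(\theta)\partial_bH+\tilde u(a'-a)\partial_{a'}H+\tilde u(b'-a)\partial_{b'}H.$$

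Rotation invariance gives $(\partial_{a'}+\partial_{b'})H=-(\partial_a+\partial_b)H$. The two inner velocities are $O(e^{-m})$ and differ by $O(e^{-m}\theta')$. Using (B.1), and repeating the exploration from $b$, we obtain

$$\begin{aligned}\partial_mH&=3\partial_a^2H+\cot(\theta/2)\,\partial_bH+O(e^{-\lambda m}\theta^{-2/3}),\\ \partial_mH&=3\partial_b^2H-\cot(\theta/2)\,\partial_aH+O(e^{-\lambda m}\theta^{-2/3}).\end{aligned}\tag{B.2}$$

*Dependence on the position of the arc.* Put $\psi=(a+b)/2$. Subtracting the two equations gives

$$\big(6\partial_\theta-\cot(\theta/2)\big)\partial_\psi H=O(e^{-\lambda m}\theta^{-2/3}).$$

Let $\Delta(\theta)$ be the difference of $H$ at two values of $\psi$. At $\theta=2\pi$ there is no dependence on $\psi$, so $\Delta=O(2\pi-\theta)$ by (B.1). Integrating from $2\pi$ gives

$$|\Delta(\theta)|\le Ce^{-\lambda m}\sin^{1/3}(\theta/2)\int_\theta^{2\pi}\frac{x^{-2/3}\,dx}{\sin^{1/3}(x/2)}\le Ce^{-\lambda m}.$$

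We may therefore replace $H$ by its average $\bar H$ over $\psi$.

*Dependence on its length.* By (B.2),

$$\partial_m\bar H=\mathcal A\bar H+F,\qquad \mathcal A=3w^{-1}\partial_\theta\,w\,\partial_\theta,\qquad w=\sin^{2/3}(\theta/2),$$

where $\|F\|_{L^2(w)}\le Ce^{-\lambda m}$. With $P_k$ denoting Jacobi polynomials, the functions $\phi(\theta)P_k^{(1/6,-1/6)}(\cos(\theta/2))$ form an orthogonal basis of $L^2(w)$. Substitution shows that they are eigenfunctions of $-\mathcal A$, with eigenvalues

$$\lambda_k=\tfrac5{48}+\tfrac34k(k+1).$$

Testing the equation against them produces no boundary terms. A cutoff at distance $\delta$ from $0$ costs $O(\sup_{\theta\le2\delta}\bar H)$, which tends to zero. A cutoff near $2\pi$ costs $O(\delta^{2/3})$, by (B.1).

Since $\lambda_0<\lambda<\lambda_1$, Duhamel's formula gives

$$\bar H=c(\theta')e^{-\lambda_0m}\phi(\theta)+U,\qquad \|(-\mathcal A)^{1/2}U\|_{L^2(w)}\le Ce^{-\lambda m}\quad(m\ge2).$$

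Here we used $\|(-\mathcal A)^{1/2}e^{s\mathcal A}\|\le C(1+s^{-1/2})e^{-\lambda_1s}$ on the modes $k\ge1$.

As $U(0)=0$ and $1/w$ is integrable, Cauchy–Schwarz gives $\sup|U|\le Ce^{-\lambda m}$. Inversion symmetry forces $c(\theta')=c\,\phi(\theta')$. ∎

### B.3. Proof of Lemma 2

Let $\Pi(s,\cdot)$ be the transition kernel from $\Sigma_n$ to $\Sigma_{Kn}$, restricted to alive states. We claim that for $n\ge n_0(K)$ there are a function $\alpha\ge0$ and a measure $\sigma\ge0$ with

$$\sup_s\|\Pi(s,\cdot)-\alpha(s)\sigma\|_{TV}\le CK^{-\lambda},\tag{B.3}$$

where $C$ does not depend on $K$.

*Exploring from both sides.* We use the faces of [9]. Reveal $\partial B_{Kn}$ and follow all interfaces starting there until they return or reach $B_{Kn/2^i}$. Stop at the first $i=I$ for which at most two reach that ball.

The central unexplored component $\Omega$ is simply connected. Each revealed site is joined to $\partial B_{Kn}$ in its own color, so colors along $\partial\Omega$ change only at the tips of unfinished interfaces. Thus $\partial\Omega$ consists of one open and one closed arc, either of which may be empty. The connections among sites of $\partial B_{Kn}$ are determined outside $\Omega$, since any passage through $\Omega$ can be replaced by one along its open arc.

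Explore outward from $\partial B_n$ in the same way, stopping at radius $2^Jn$. This gives a filled hull $\Theta$ with one open arc. We also reveal all sites outside $\Omega$ and inside $\Theta$.

By the four-arm exponent, $\mathbb P(I>i)+\mathbb P(J>i)\le C2^{-6i/5}$, uniformly in $s$. Truncate both indices at $\lceil\log_2K\rceil$, assigning an empty arc to an unfinished exploration. For independent explorations, $q=2^{I+J}/K$ then satisfies

$$\mathbb E\,q^\lambda\le CK^{-\lambda}.\tag{B.4}$$

On $\{q\le q_0\}$, with $q_0$ a small constant, the two explorations use disjoint sites. So on this event they have the law of independent explorations.

On this event the final state is alive exactly when two things happen: the origin is joined to the open arc of $\Theta$, and that arc is joined to the open arc of $\Omega$ across the unexplored annulus $\Omega\setminus\Theta$. The first is decided by the inner exploration. The second has conditional probability $H+o(1)$, by Lemma 5. If the final state is alive, its value is decided by the outer exploration.

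*Separating the conformal parameters.* The modulus $m$ is the minimal Green energy in $\Omega$ of a probability measure on $\Theta$. For $z,z'\in\Theta$, the Green function is $\log(\operatorname{crad}\Omega/|z-z'|)+O(q)$, where crad is the conformal radius at $0$. With cap denoting logarithmic capacity, it follows that

$$m=\log(\operatorname{crad}\Omega/\operatorname{cap}\Theta)+O(q),\qquad e^{-m}\le Cq.$$

Next, map $\Omega$ to the unit disc, fixing $0$. The uniformizing map $\Phi$ of the image annulus extends univalently, by reflection, to $Cq<|z|<1/(Cq)$. Koebe's theorem bounds $z\Phi'/\Phi$ on a slightly smaller annulus. Its Laurent expansion then gives $z\Phi'/\Phi=1+O(q)$ on the unit circle.

Thus $\theta/2\pi$ is, up to a factor $1+O(q)$, the harmonic measure of the open arc of $\Omega$ from $0$. By inversion, the same holds for $\theta'/2\pi$ and the harmonic measure of the open arc of $\Theta$ from infinity.

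Lemma 6 now expresses $H$ as an inner factor times an outer factor, with error $O(q^\lambda)$. On $\{q>q_0\}$, both the true contribution and this product are $O(q^\lambda)$. Averaging and using (B.4) proves (B.3).

*Iteration.* Put $\mu_n(s)=\mathbb E[f;\Sigma_n=s]$ on alive states, so that $\mu_{Kn}=\mu_n\Pi$. Along a subsequence $n'\to\infty$, define

$$h(s)=\lim\frac{\mathbb P(0\leftrightarrow\partial B_{n'}\mid\Sigma_{Kn}=s)}{\pi(Kn,n')}\in[0,1].$$

The condition $\langle f\rangle=0$ gives $\mu_{Kn}(h)=0$. By (B.3),

$$|\mu_n(\alpha)|\,\sigma(h)\le CK^{-\lambda}N(n).$$

For the fully open state $s_*$, quasi-multiplicativity gives $\Pi(s_*,h)\ge c\,\Pi(s_*,1)$. Moreover $\Pi(s_*,1)\asymp\pi(n,Kn)\gg K^{-\lambda}$ for large $K$. So (B.3) implies $\sigma(h)\ge c'\sigma(1)$, with $c'$ independent of $K$. Consequently

$$N(Kn)\le|\mu_n(\alpha)|\,\sigma(1)+CK^{-\lambda}N(n)\le C'K^{-\lambda}N(n).$$

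Apply this with a slightly larger $\lambda$, and choose $K$ large enough to absorb $C'$. Iterate from $\max(r,n_0(K))$. Since $N$ is nonincreasing and $N(r)\le\pi(r)$, Lemma 2 follows. ∎

## References

[1] de Gennes P-G 1976 *La Recherche* **7** 919

[2] Kesten H 1986 *Probab. Theory Relat. Fields* **73** 369

[3] Kesten H 1986 *Ann. Inst. H. Poincaré Probab. Stat.* **22** 425

[4] Đanković I, Markering M, Miller J and Yuan Y 2026 The scaling limit of random walk and the intrinsic metric on planar critical percolation, arXiv:2604.14122

[5] Meroz Y, Sokolov I M and Klafter J 2013 *Phys. Rev. Lett.* **110** 090601

[6] Pacheco-Pozo A and Sokolov I M 2022 Universal fluctuations and ergodicity of generalized diffusivity on critical percolation clusters, arXiv:2203.10919

[7] Deng W and Barkai E 2009 *Phys. Rev. E* **79** 011112

[8] Kesten H and Spitzer F 1979 *Z. Wahrsch. Verw. Gebiete* **50** 5

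[9] Garban C, Pete G and Schramm O 2013 *J. Am. Math. Soc.* **26** 939

[10] De Masi A, Ferrari P A, Goldstein S and Wick W D 1989 *J. Stat. Phys.* **55** 787

[11] Mourrat J-C 2011 *Ann. Inst. H. Poincaré Probab. Stat.* **47** 294

[12] Armstrong S, Kuusi T and Mourrat J-C 2019 *Quantitative Stochastic Homogenization and Large-Scale Regularity* (Springer)

[13] Lawler G F, Schramm O and Werner W 2002 *Electron. J. Probab.* **7** no. 2

[14] Dubédat J 2004 *Commun. Math. Phys.* **245** 627

[15] Zhan D 2004 *Probab. Theory Relat. Fields* **129** 340

[16] Cardy J 2002 *J. Phys. A* **35** L565; 2006 *J. Stat. Phys.* **125** 1

[17] Sun X, Xu S and Zhuang Z 2024 Annulus crossing formulae for critical planar percolation, arXiv:2410.04767

[18] Nolin P 2008 *Electron. J. Probab.* **13** 1562

[19] Smirnov S and Werner W 2001 *Math. Res. Lett.* **8** 729

[20] Kumagai T and Misumi J 2008 *J. Theor. Probab.* **21** 910

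[21] Smirnov S 2001 *C. R. Acad. Sci. Paris I* **333** 239

[22] Camia F and Newman C M 2006 *Commun. Math. Phys.* **268** 1; 2007 *Probab. Theory Relat. Fields* **139** 473

[23] Gwynne E, Miller J and Qian W 2018 Conformal invariance of CLE$_\kappa$ on the Riemann sphere for $\kappa\in(4,8)$, arXiv:1811.00514

[24] Kesten H 1987 *Commun. Math. Phys.* **109** 109

[25] Kemppainen A and Smirnov S 2017 *Ann. Probab.* **45** 698
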